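\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\SI}{\mathcal{S}}
\newcommand{\SR}{\widehat{\mathcal{S}}}
\DeclareMathOperator{\LB}{LB}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Bur}{Bur}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Row}{Row}
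\DeclareMathOperator{\Col}{Col}

\title{Generating sets for Burau kernels\\ and the second Whitehead group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Burau representation of the braid group extends to the \emph{loop braid group}. We prove that, on six or more strands, the kernel of this extension is generated by the conjugates of two explicit elements. This is a case of a theorem about an arbitrary group $G$. The symmetric automorphisms of $G*\dots*G$ have a Burau representation over $\Z G$, whose kernel is the palindromic Torelli group when $G=\Z/2$. We show that the quotient of this kernel by the analogues of doubled commutator transvections is an unstable form of the Hatcher--Wagoner group $\Wh_2(G)$. We obtain a finite presentation of the level $t-1$ congruence subgroup of $\GL_n(\Z[t^{\pm1}])$, and show that the expected generating set fails at primitive eleventh roots of unity.
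\end{abstract}

\section{Introduction}

Let $F_m$ be the free group on $t_0,\dots,t_{m-1}$. The \emph{loop braid group} $\LB_m$ is the group of automorphisms of $F_m$ sending each $t_i$ to a conjugate of some $t_j$. It describes the motions of $m$ unlinked oriented circles in space, and it contains the braid group $B_m$ \cite{Damiani}. Taking Fox derivatives and setting each $t_i$ equal to $t$ gives the \emph{Burau representation}
\[ \Bur : \LB_m \longrightarrow \GL_m(\Z[t^{\pm1}]), \]
which extends the classical one \cite{Vershinin,PalmerSoulie}. It is not faithful for $m\geq3$ \cite{Bardakov}, and we know of no previous generating set for its kernel.

The specialisation $t=-1$ is understood. It leads to the palindromic automorphisms of Collins \cite{Collins}, and Fullarton \cite{Fullarton} found generators for the corresponding kernel, the \emph{palindromic Torelli group}. Our first theorem treats the Burau representation itself. Put $\mu=[t_0^{-1}t_1,\,t_0^{-1}t_2]$. Let $\chi_1\in\LB_m$ send $t_3$ to $\mu t_3\mu^{-1}$ and fix the other $t_i$, and let $\chi_2$ be conjugation by $\mu$.

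\begin{maintheorem}\label{thmA}
For $m\geq6$, the kernel of the Burau representation of $\LB_m$ is generated by the conjugates of $\chi_1$ and $\chi_2$.
\end{maintheorem}

Neither conjugacy class suffices alone (Proposition~\ref{both}). The proof also gives a presentation of the group $\GL_n(\Z[t^{\pm1}],t-1)$ of invertible matrices that become the identity at $t=1$.

\begin{corollary}\label{pres}
For $n\geq5$, the group $\GL_n(\Z[t^{\pm1}],t-1)$ has generators $\alpha_{ij}$ $(0\leq i\neq j\leq n)$ and defining relations
\begin{enumerate}
\item $[\alpha_{ik},\alpha_{jk}]=[\alpha_{ij},\alpha_{kl}]=[\alpha_{ij},\alpha_{ik}\alpha_{jk}]=1$,
\item $\prod_{r\neq i}\alpha_{ri}=\prod_{r\neq j}\alpha_{rj}$,
\item $\alpha_{ij}\alpha_{ik}^{-1}\alpha_{il}=\alpha_{il}\alpha_{ik}^{-1}\alpha_{ij}$,
\end{enumerate}
where $i,j,k,l$ are distinct.
\end{corollary}

Both results come from a general theorem. Let $G$ be a non-trivial group, let $W=G_0*\dots*G_n$ be a free product of copies of $G$, and let $N$ be the kernel of the fold map $W\to G$. The group $N$ is free. Let $\Gamma_n(G)$ be the group of automorphisms of $W$ that conjugate each factor by a member of $N$, taken modulo the inner automorphisms by members of $N$. Its \emph{Torelli subgroup} $\T_n(G)$ is the kernel of its action on $H_1(N)$.

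To produce a member of $\T_n(G)$, conjugate one factor by a product of commutators of members of $N$ that do not involve that factor, and fix the other factors. We call these elements and their conjugates \emph{commutator pushes}, and write $\D_n(G)$ for the subgroup they generate.

Let $K_2(n,\Z G)$ be the kernel of the map from the Steinberg group $\St_n(\Z G)$ to $\GL_n(\Z G)$. Let $\M_n\leq\St_n(\Z G)$ be generated by the elements
\[ \omega_{ij}(u)=x_{ij}(u)\,x_{ji}(-u^{-1})\,x_{ij}(u) \qquad (u\in\pm G), \]
and set
\[ \Wh_2(n,G)=K_2(n,\Z G)\big/\big(K_2(n,\Z G)\cap\M_n\big). \]
The direct limit of these groups is the \emph{second Whitehead group} $\Wh_2(G)$, introduced by Hatcher--Wagoner \cite{HW} in the study of pseudo-isotopies.

\begin{maintheorem}\label{thmB}
For every non-trivial group $G$ and every $n\geq4$, there is an isomorphism
\[ \T_n(G)/\D_n(G)\cong\Wh_2(n,G), \]
compatible with increasing $n$. In particular, $\T_n(G)$ is generated by commutator pushes if and only if $\Wh_2(n,G)$ is trivial.
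\end{maintheorem}

If $I$ is the augmentation ideal of $\Z G$, then in the limit we obtain an exact sequence
\begin{equation}\label{exact}
1\longrightarrow\Wh_2(G)\longrightarrow\Gamma_\infty(G)/\D_\infty(G)\longrightarrow\GL(\Z G,I)\longrightarrow\Wh_1(G)\longrightarrow1 .
\end{equation}
The group $\Wh_2(G)$ is the cokernel of an assembly map \cite{Loday}. It therefore vanishes for torsion-free groups satisfying the Farrell--Jones conjecture, such as torsion-free hyperbolic groups \cite{BLR}. For these groups, every member of the Torelli subgroup becomes a product of commutator pushes after adding factors. Finite groups behave differently.

\begin{corollary}\label{roots}
Let $p$ be prime and $m\geq5$. Let $\chi_3\in\LB_m$ send $t_1$ to $t_0^{-p}t_1t_0^{p}$ and fix the other $t_i$. The kernel of the Burau representation of $\LB_m$ at a primitive $p$th root of unity, modulo the normal closure of $\chi_1,\chi_2,\chi_3$, is isomorphic to $\Wh_2(\Z/p)$. This group is trivial for $p=2,3$ and non-trivial for $p=11$.
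\end{corollary}

\textbf{Palindromic automorphisms.} Suppose $G=\Z/2$, and let $s_i$ generate $G_i$. Then $N$ is free on $s_0s_1,\dots,s_0s_n$. Restricting to $N$ the representatives that fix $s_0$ identifies $\Gamma_n(G)$ with the pure palindromic automorphism group, and $\T_n(G)$ with the palindromic Torelli group. Fullarton \cite{Fullarton} proved that the latter is generated by doubled commutator transvections and separating $\pi$-twists, and deduced a presentation of the level 2 congruence subgroup of $\GL_n(\Z)$. Bregman--Fullarton \cite{BF} showed that the first kind of generator suffices when the $n+1$ involutions are treated symmetrically. For $n\geq4$, this is the case $G=\Z/2$ of Theorem~\ref{thmB}. Corollary~\ref{roots} shows that such generating sets depend on the arithmetic of the group ring.

\textbf{A comparison with braid groups.} The classical Burau representation of $B_m$ is unfaithful for $m\geq5$ \cite{Bigelow}. Brendle--Margalit--Putman \cite{BMP} found generators for its kernel at $t=-1$. By Theorem~\ref{thmA}, for $m\geq6$ each braid in the classical Burau kernel is a product of conjugates of $\chi_1^{\pm1}$ and $\chi_2^{\pm1}$ in $\LB_m$. These factors need not be braids, so we do not obtain a generating set for the classical kernel. We also do not know whether Theorem~\ref{thmA} holds for $m=4$ or $5$.

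\textbf{Approach of the paper.} Fullarton's proof is an induction using a complex of partial bases. We instead construct an action of $\St_n(\Z)$ on $\Gamma_n(G)/\D_n(G)$, and recognise the semidirect product as a quotient of $\St_n(\Z G)\rtimes G^n$. The idea of making an arithmetic group act on the quotient by a proposed generating set is taken from Brendle--Margalit--Putman \cite{BMP}. Our way of checking the Steinberg relations is close to Voronetsky's treatment of relative Steinberg groups \cite{Voronetsky}. The main new point is the source of the action: a permutation of just \emph{three} of the free factors extends to a symmetry of the whole quotient that is not a permutation of factors.

\textbf{Conventions.} Automorphisms are composed from right to left. We write $[x,y]=xyx^{-1}y^{-1}$ and ${}^xy=xyx^{-1}$. Modules are right modules, and matrices act on columns. The elementary matrix with $r$ in position $(i,j)$ is $E_{ij}(r)$, and $E_n(R)$ is the group these generate.

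\textbf{Outline of the paper.} Section 2 defines the Burau representation of $\Gamma_n(G)$ and presents $\Gamma_n(G)/\D_n(G)$. In Section 3 we prove Theorem~\ref{thmB}, assuming that the action of $\St_n(\Z)$ exists. Section 4 constructs this action. Section 5 deduces Theorem~\ref{thmA} and the corollaries.

\section{Symmetric automorphisms of a free power}

Fix $G$ and $n\geq2$. Write $R=\Z G$, and abbreviate $\Gamma_n(G)$, $\T_n(G)$, $\D_n(G)$ to $\Gamma$, $\T$, $\D$. Let $g_i$ be the copy of $g\in G$ in $G_i$, and let $\pi:W\to G$ be the fold map. For $J\subseteq\{0,\dots,n\}$, let $W_J$ be generated by the $G_j$ with $j\in J$, and put $N_J=N\cap W_J$. We write $N_{ij}$ for $N_{\{i,j\}}$, and $\hat\imath$ for the complement of $\{i\}$. For any $i\in J$, the group $N_J$ is free on the elements $g_i^{-1}g_j$ with $j\in J\setminus\{i\}$ and $g\neq1$.

\textbf{The Burau representation.} Let $e_0,\dots,e_n$ be the standard basis of $R^{n+1}$. Define $\partial:W\to R^{n+1}$ by
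\[ \partial(g_i)=e_i(g-1),\qquad \partial(uv)=\partial(u)\pi(v)+\partial(v). \]
Its restriction to $N$ is a homomorphism, and $\partial(g_i^{-1}g_j)=(e_j-e_i)(g-1)$. Hence $\partial$ embeds each $H_1(N_J)$ in $R^{n+1}$.

Let $\A$ be the group of automorphisms $\phi$ of $W$ for which there are $w_0,\dots,w_n\in N$ with $\phi(g_i)=w_ig_iw_i^{-1}$ for all $g$ and $i$. The $w_i$ are unique, since the centraliser of $G_i$ lies in $G_i$. Define a matrix $\Bur(\phi)$ by $e_i\mapsto e_i+\partial w_i$. We have $\partial(\phi(g_i))=(e_i+\partial w_i)(g-1)$, so $\partial\circ\phi=\Bur(\phi)\circ\partial$. It follows that $\Bur$ is a homomorphism.

The vectors with coordinate sum zero form an invariant submodule $V$, with basis $f_i=e_i-e_0$ ($1\leq i\leq n$). The group $\Inn N$ of conjugations by members of $N$ acts trivially on $V$. We thus obtain
\[ \rho:\Gamma=\A/\Inn N\longrightarrow\GL(V)=\GL_n(R). \]
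The entries of $\rho(\phi)-1$ lie in $I$, and no non-zero member of $I$ annihilates $I$. Since $H_1(N)\cong VI$, we conclude that $\T=\ker\rho$.

Each class in $\Gamma$ has a unique representative with $w_0=1$. Extending these representatives by the identity defines $\Gamma_n(G)\to\Gamma_{n+1}(G)$. Permutations of $\{0,\dots,n\}$ act on $\Gamma$ and on $V$, compatibly with $\rho$, and they preserve $\D$.

\textbf{Three families of automorphisms.} In each of the following members of $\A$, the factors not mentioned are fixed pointwise.
\begin{itemize}
\item For $i\neq j$ and $g\in G$, the automorphism $\alpha_{ij}(g)$ conjugates $G_i$ by $g_j^{-1}g_i$. It sends $e_i$ to $e_ig+e_j(1-g)$.
\item For $w\in N_{\hat\imath}$, the \emph{push} $P_i(w)$ conjugates $G_i$ by $w$.
\item For $w\in N_J$, the \emph{twist} $Z_J(w)$ conjugates $W_J$ by $w$.
\end{itemize}
The map $P_i$ is an anti-homomorphism and $Z_J$ is a homomorphism. The group $\D$ is the normal closure of the $P_i(w)$ with $0\leq i\leq n$ and $w\in[N_{\hat\imath},N_{\hat\imath}]$. Put $\gamma^J_j(g)=\prod_{i\in J\setminus\{j\}}\alpha_{ij}(g)$ for $j\in J$. Evaluating on the factors gives
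\begin{align}
\alpha_{ij}(g)&=\alpha_{ik}(g)\,P_i(g_j^{-1}g_k), \label{push}\\
Z_K(w)&=Z_J(w)\prod_{p\in K\setminus J}P_p(w) \qquad (J\subseteq K,\ w\in N_J), \label{enlarge}\\
Z_J(g_i^{-1}g_j)&=\gamma^J_i(g)\,\gamma^J_j(g)^{-1}\qquad (i,j\in J). \label{twist}
\end{align}

\begin{lemma}\label{FR}
The group $\A$ is generated by the $\alpha_{ij}(g)$, with defining relations
\begin{itemize}
\item[(A1)] $\alpha_{ij}(g)\alpha_{ij}(g')=\alpha_{ij}(gg')$;
\item[(A2)] $[\alpha_{ij}(g),\alpha_{kl}(g')]=1$, if $i\notin\{k,l\}$ and $k\neq j$;
\item[(A3)] ${}^{\alpha_{ik}(g)\alpha_{jk}(g)}\alpha_{ij}(g')=\alpha_{ij}(gg'g^{-1})$, if $i,j,k$ are distinct.
\end{itemize}
A presentation of $\Gamma$ is obtained by adding
\begin{itemize}
\item[(A4)] $\prod_{i\neq j}\alpha_{ij}(g)=\prod_{i\neq0}\alpha_{i0}(g)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a_{ij}(g)$ conjugate $G_i$ by $g_j^{-1}$, and let $c_i(g)$ conjugate $G_i$ by $g_i$, both fixing the other factors. The automorphisms of $W$ that restrict to a conjugation on each factor form a semidirect product $\mathrm{FR}\rtimes C$, where $\mathrm{FR}$ is generated by the $a_{ij}(g)$ and $C$ by the $c_i(g)$. The defining relations of $\mathrm{FR}$ are (A1) and (A2) with $a$ in place of $\alpha$, together with $[a_{ik}(g)a_{jk}(g),a_{ij}(g')]=1$. This goes back to Fouxe-Rabinovitch \cite{FR}; see \cite{Gilbert,MM} and \cite[\S1]{Griffin}, and \cite{McCool} for $G=\Z$. The element $c_k(g)$ commutes with $a_{ij}(g')$ if $k\neq j$, and conjugates it to $a_{ij}(gg'g^{-1})$ if $k=j$.

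Thus $C$ permutes the generators and relations of $\mathrm{FR}$, and $\mathrm{FR}\rtimes C$ acts on the Cayley complex of $\mathrm{FR}$ with vertex stabiliser $C$. Each coset $\phi C$ contains exactly one member of $\A$. So $\A$ acts simply transitively on the vertices of this simply-connected complex, and we may read off a presentation of $\A$ at the base vertex. The generators are the $a_{ij}(g)c_i(g)=\alpha_{ij}(g)$. To read a path, work from left to right, replacing $a_{ij}(g)$ by $\alpha_{ij}(g)c_i(g)^{-1}$ and moving $c_i(g)^{-1}$ past the remaining letters. The three relations of $\mathrm{FR}$ become (A1)--(A3). Finally, \eqref{twist} with $J=\{0,\dots,n\}$ shows that (A4) kills exactly $\Inn N$.
\end{proof}

\textbf{Steinberg groups.} For $\mathfrak a=\Z$, $I$ or $R$, let $\St_n(\mathfrak a)$ have generators $x_{ij}(a)$, for $1\leq i\neq j\leq n$ and $a\in\mathfrak a$, and relations
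\begin{gather*}
x_{ij}(a)x_{ij}(b)=x_{ij}(a+b),\qquad [x_{ij}(a),x_{jk}(b)]=x_{ik}(ab)\quad(i\neq k),\\
[x_{ij}(a),x_{kl}(b)]=1\quad(j\neq k,\ i\neq l).
\end{gather*}
Let $d\in G^n$ act by $x_{ij}(a)\mapsto x_{ij}(d_iad_j^{-1})$, and set
\[ \SI=\St_n(I)\rtimes G^n,\qquad \SR=\St_n(R)\rtimes G^n . \]
Write $h_i(g)$ for $g$ in the $i$th coordinate of $G^n$. We refer to the $x_{ij}(a)$ and $h_i(g)$ as the \emph{generators}. Sending them to elementary and diagonal matrices defines maps to $\GL_n(R)$, again called $\rho$.

For an ordering $\prec$ of $\{1,\dots,n\}$, the subgroup generated by $G^n$ and the $x_{ij}(a)$ with $i\prec j$ is called \emph{triangular}. Every defining relation of $\SI$ or $\SR$ takes place in a triangular subgroup. The relations collect any member of such a subgroup into the form $d\prod x_{ij}(a_{ij})$, with the factors in a fixed order. Hence:
\begin{quote}\emph{The map $\rho$ is injective on each triangular subgroup.}\end{quote}
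A matrix in the image of a triangular subgroup therefore has a \emph{triangular lift}. This lift does not depend on the ordering, since for two orderings we may use only those pairs $(i,j)$ on which they agree.

Let $\Row_p\leq\SI$ be generated by the $x_{pj}(a)$, and $\Col_p$ by the $x_{jp}(a)$. Both are abelian, and $\rho$ is injective on both. The group $\Row_p$ is normalised by all generators other than the $x_{jp}(a)$, and $\Col_p$ by all generators other than the $x_{pj}(a)$. Let $\SI_J$ be generated by the generators whose indices lie in $J$. If $p\notin J$, then $\SI_J$ normalises $\Row_p$ and $\Col_p$.

\begin{lemma}\label{S}
Let $\D'\leq\Gamma$ be the normal closure of the $P_i(w)$ with $i\geq1$ and $w\in[N_{\hat\imath},N_{\hat\imath}]$. There is an isomorphism $\Gamma/\D'\cong\SI$, compatible with $\rho$, under which
\[ \alpha_{i0}(g)=h_i(g),\qquad \alpha_{ij}(g)=h_i(g)x_{ji}(1-g),\qquad P_i(w)=\prod_{j\neq i}x_{ji}(a_j) \]
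for $i,j\geq1$, where $\partial w=\sum f_ja_j$.
\end{lemma}

\begin{proof}
Modulo $\D'$, a push $P_i(w)$ with $i\geq1$ depends only on $\partial w$, and does so additively. We may thus define $x_{ji}(a)$ and $h_i(g)$ in $\Gamma/\D'$ by the first and third formulae. If $\phi\in\A$ fixes $G_i$ pointwise and preserves $W_{\hat\imath}$, then ${}^\phi P_i(w)=P_i(\phi(w))$. So the generators not involving the index $i$ conjugate the $x_{ji}(a)$ as their matrices dictate. Also ${}^{h_i(g)}P_i(w)=P_i(g_0wg_0^{-1})$, and $\partial(g_0wg_0^{-1})=\partial(w)g^{-1}$. With (A1) and (A2), these facts give all the relations of $\SI$. We obtain a map $\SI\to\Gamma/\D'$, which is onto by \eqref{push} and (A4).

Conversely, send $\alpha_{ij}(g)$ to $\SI$ by the stated formulae when $i\geq1$, and use (A4) to define the image of $\alpha_{0j}(g)$. The image of $\alpha_{ij}(g)$ has the correct matrix and lies in $G^n\Row_j$, where $\Row_0=1$. It is enough to see that each of (A1)--(A3) takes place in a triangular subgroup. This is clear if only one row is involved. A relation involving two rows $j$ and $l$ is triangular unless both $x_{jl}$ and $x_{lj}$ occur. In (A2) this would force $i=k=0$, which is excluded. In (A3) the rows are $j$ and $k$, and $x_{jk}$ occurs only if $i=0$. In that case $\alpha_{0k}(g)\alpha_{jk}(g)$ sends $f_j$ to $f_jg$, so its image in $G^n\Row_k$ does not involve $x_{kj}$.

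We therefore have a map $\Gamma\to\SI$. By \eqref{push} it satisfies the third formula, so it kills $\D'$. The two maps are mutually inverse.
\end{proof}

From now on we identify $\Gamma/\D'$ with $\SI$, and write
\[ \Q=\Gamma/\D . \]
We keep the same names for elements and subgroups of $\SI$ and for their images in $\Q$, except that the image of $\SI_J$ is $\Q_J$. Since $\rho$ factors through $\Q$, it is still injective on triangular subgroups.

Write $Z=Z_{\{1,\dots,n\}}$. By \eqref{enlarge}, we have $P_0(w)=Z(w)^{-1}$ in $\Gamma$. Also, if $J\subseteq\{1,\dots,n\}$ and $w\in[N_J,N_J]$, then $Z(w)=Z_J(w)$ in $\SI$. This element lies in $\SI_J$ by \eqref{twist}. As the subgroups $N_{1j}$ generate $N_{\hat0}$, we have proved the following.

\begin{lemma}\label{Q}
The group $\Q$ is the largest quotient of $\SI$ in which $Z(N_{\hat0})$ is abelian. Equivalently, it is the quotient by the relators $Z_J(w)\in\SI_J$, where $J\subseteq\{1,\dots,n\}$, $|J|\leq3$ and $w\in[N_J,N_J]$.
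\end{lemma}

In $\Q$, then, $Z_J(w)$ depends only on $\partial w$. For $i,j\geq1$ and $a\in I$, let $z_{ij}(a)\in\Q$ be $Z_{\{i,j\}}(w)$, where $\partial w=(f_j-f_i)a$. Its matrix is $E_{ij}(-1)E_{ji}(a)E_{ij}(1)$, and \eqref{twist} gives
\begin{equation}\label{z}
z_{ij}(g-1)=\alpha_{ji}(g)\,\alpha_{ij}(g)^{-1}.
\end{equation}

\section{The Torelli subgroup}

In this section and the next, $n\geq4$. We postpone the proof of the following theorem to Section 4. To avoid confusion, we write $\xi_{ij}(k)$ for the generators of $\St_n(\Z)$.

\begin{theorem}\label{action}
The group $\St_n(\Z)$ acts on $\Q$. The element $\xi_{ij}(-1)$ acts by an automorphism $\epsilon_{ij}$ which sends $x_{ji}(a)$ to $z_{ij}(a)$, and sends every other generator $s$ to the triangular lift of $E_{ij}(-1)\rho(s)E_{ij}(1)$.
\end{theorem}

In particular, $\rho$ extends to $\Q\rtimes\St_n(\Z)$. We now identify this semidirect product. In $\SR$, write $\alpha_{ij}(g)=h_i(g)x_{ji}(1-g)$ and $\omega_{ij}=\omega_{ij}(1)$. Let $\G$ be the quotient of $\SR$ by the relations
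\begin{equation}\label{weyl}
{}^{\omega_{ij}}h_i(g)=h_j(g)\qquad(i\neq j,\ g\in G).
\end{equation}

\begin{lemma}\label{equiv}
In any quotient of $\SR$, the relation \eqref{weyl} is equivalent to
\[ {}^{x_{ji}(-1)}x_{ij}(g-1)=\alpha_{ij}(g)\,\alpha_{ji}(g)^{-1}. \]
\end{lemma}

\begin{proof}
The following identities hold in $\SR$:
\[ {}^{x_{ij}(1)}h_i(g)=x_{ij}(1-g)h_i(g),\qquad {}^{x_{ji}(-1)}h_i(g)=\alpha_{ij}(g),\qquad {}^{x_{ij}(-1)}h_j(g)=\alpha_{ji}(g). \]
So conjugating \eqref{weyl} by $x_{ij}(-1)$ turns it into $\big({}^{x_{ji}(-1)}x_{ij}(1-g)\big)\alpha_{ij}(g)=\alpha_{ji}(g)$. This rearranges to the stated relation.
\end{proof}

\begin{prop}\label{iso}
There is an isomorphism $\Psi:\G\to\Q\rtimes\St_n(\Z)$ with $\Psi(h_i(g))=h_i(g)$ and $\Psi(x_{ij}(a+k))=x_{ij}(a)\xi_{ij}(k)$, for $a\in I$ and $k\in\Z$.
\end{prop}

\begin{proof}
Fix an ordering $\prec$, with triangular subgroup $B\leq\Q$. Let $U\leq\St_n(\Z)$ be generated by the $\xi_{ij}(k)$ with $i\prec j$. Then $U$ normalises $B$, and $\rho$ is injective on $B\rtimes U$, since reducing a matrix modulo $I$ recovers its $U$-coordinate. Hence $\Psi$ respects the relations of $\SR$. It respects \eqref{weyl} by Lemma~\ref{equiv} and \eqref{z}.

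To construct the inverse, begin with the natural map $\Phi:\SI\to\G$. Let $\theta=\prod_{p\geq2}x_{1p}(-1)$, let $j\geq2$, and put $a=g-1$. The Steinberg relations give
\[ {}^\theta x_{j1}(a)={}^{x_{1j}(-1)}\Big(x_{j1}(a)\prod_{p\neq1,j}x_{jp}(a)\Big)=\big({}^{x_{1j}(-1)}x_{j1}(a)\big)\prod_{p\neq1,j}x_{jp}(a)x_{1p}(-a). \]
By Lemma~\ref{equiv}, \eqref{twist} and \eqref{enlarge}, the right-hand side is $\Phi(Z(g_1^{-1}g_j))$. So $\Phi(Z(N_{\hat0}))$ lies in the abelian group ${}^\theta\Phi(\Col_1)$, and $\Phi$ factors through $\Q$ by Lemma~\ref{Q}.

Next, $\Phi(\epsilon_{ij}(s))={}^{x_{ij}(-1)}\Phi(s)$ for every generator $s$. For $s=x_{ji}(g-1)$ this is Lemma~\ref{equiv} together with \eqref{z}, and these elements generate $x_{ji}(I)$. For the other generators it is an identity in a triangular subgroup. Thus $\Phi$ extends to $\Q\rtimes\St_n(\Z)$ by $\xi_{ij}(k)\mapsto x_{ij}(k)$. This extension is inverse to $\Psi$.
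\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The augmentation defines a retraction $\SR\to\St_n(\Z)$ that kills $G^n$. Let $\mathcal K$ be the kernel of the resulting map
\[ \SR\longrightarrow\GL_n(R)\times\St_n(\Z), \]
and let $\mathcal C$ be the kernel of $\SR\to\G$. Proposition~\ref{iso} gives $\T/\D\cong\mathcal K/\mathcal C$.

We claim that $\mathcal C=\mathcal K\cap(\M_n\rtimes G^n)$. Call the right-hand side $\mathcal C'$. A member of $\M_n\rtimes G^n$ conjugates each $x_{ij}(r)$ to the generator dictated by its monomial matrix \cite[Corollary 9.4]{Milnor}. So $\mathcal C'$ centralises $\St_n(R)$. It is also normalised by $G^n$, and hence is normal in $\SR$. It contains the relators \eqref{weyl}, so $\mathcal C\leq\mathcal C'$.

For the reverse inclusion, note that $\omega_{ij}(g)={}^{h_i(g)}\omega_{ij}$ and $\omega_{ij}(-g)=\omega_{ij}(g)^{-1}$. So $\M_n\rtimes G^n$ is generated by $G^n$ and the $\omega_{ij}$. Now $\omega_{ij}$ commutes with $h_i(g)h_j(g)$, and with $h_p(g)$ for $p\neq i,j$. By \eqref{weyl}, it therefore normalises $G^n$ modulo $\mathcal C$. Each member of $\mathcal C'$ is thus congruent modulo $\mathcal C$ to a product $d\omega$, with $d\in G^n$ and $\omega\in\St_n(\Z)$. Applying the retraction gives $\omega=1$, and applying $\rho$ gives $d=1$. The claim follows.

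Let $K'=\mathcal K\cap\St_n(R)$, which is the kernel of $K_2(n,R)\to K_2(n,\Z)$. Suppose $sd\in\mathcal K$, with $s\in\St_n(R)$ and $d\in G^n$. Taking determinants over $\Z[G^{\mathrm{ab}}]$ shows that $d$ lies in the kernel of the product map $G^n\to G^{\mathrm{ab}}$. That kernel is the normal closure of the elements $h_i(g)h_j(g)^{-1}$, so it is the image of $\mathcal C$ in $G^n$. Hence $\mathcal K=K'\mathcal C$, and by the claim
\[ \T/\D\cong K'/(K'\cap\M_n). \]
Finally, $K_2(n,R)=K'\rtimes K_2(n,\Z)$, and $K_2(n,\Z)$ is generated by $\omega_{12}^4\in\M_n$ \cite[Theorem 10.1]{Milnor}. So this quotient is $\Wh_2(n,G)$. All the maps used preserve the names of generators, and so commute with increasing $n$.
\end{proof}

\begin{corollary}\label{image}
The group $\rho(\Gamma)$ consists of the matrices in $E_n(R)\,G^n$ that are congruent to the identity modulo $I$.
\end{corollary}

\begin{proof}
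By Proposition~\ref{iso}, $\rho(\Gamma)$ is the image of the kernel of $\SR\to\St_n(\Z)$. A matrix as in the statement has a lift in $\SR$ whose retraction lies in $K_2(n,\Z)$. Dividing by this retraction gives a lift in the kernel.
\end{proof}

Since $\Wh_1(G)=K_1(R)/\langle\pm G\rangle$ and $\GL(R)=\GL(R,I)\rtimes\GL(\Z)$, the sequence \eqref{exact} follows on passing to the limit.

\section{The action of $\St_n(\Z)$}

We build $\epsilon_{12}$ as a product of two involutions of $\Q$, and then check the Steinberg relations.

\textbf{Permuting three factors.} Let $T$ be the matrix of order two given by
\[ f_1\mapsto-f_1,\qquad f_2\mapsto f_2-f_1,\qquad f_p\mapsto f_p\quad(p\geq3). \]
On the span of $f_1$ and $f_2$, it is induced by exchanging $e_0$ and $e_1$. It is upper triangular for every ordering with $1\prec2$, and every generator other than $x_{21}(a)$ lies in the triangular subgroup of some such ordering.

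\begin{prop}\label{eta}
There is an involution $\eta$ of $\Q$ which sends $x_{21}(a)$ to $z_{12}(-a)$, and sends every other generator $s$ to the triangular lift of $T\rho(s)T$.
\end{prop}

\begin{proof}
These assignments satisfy $\rho(\eta(s))=T\rho(s)T$ for all generators $s$.

Exchanging $G_0$ and $G_1$ gives an automorphism of $\Gamma_2(G)$. Let $\tau:\Gamma_2(G)\to\Q$ be this automorphism followed by the natural map. The natural map sends $P_0(w)$ to $Z_{\{1,2\}}(w)^{-1}$, so $\tau$ kills the commutator pushes of $\Gamma_2(G)$. Using (A4) in $\Gamma_2(G)$, we find that $\tau$ acts by
\begin{gather*}
x_{21}(a)\mapsto z_{12}(-a),\qquad x_{12}(a)\mapsto x_{12}(-a),\\
h_1(g)\mapsto h_1(g)h_2(g)\alpha_{21}(g)^{-1},\qquad h_2(g)\mapsto\alpha_{21}(g).
\end{gather*}
So $\tau$ agrees with $\eta$ on the generators with indices in $\{1,2\}$.

\emph{Step 1: $\eta$ defines a homomorphism $\SI\to\Q$.} A relation not involving $x_{21}$ takes place in a triangular subgroup with $1\prec2$, so it is respected. The relations among $x_{21}$, $h_1$ and $h_2$ are respected because $\tau$ is a homomorphism. For $p\geq3$, the element $h_p(g)$ commutes with $z_{12}(-a)\in\Q_{\{1,2\}}$, as required. Next, any $x_{rs}(b)$ with $\{r,s\}\neq\{1,2\}$ lies in $\Row_p$ or $\Col_p$ for some $p\geq3$. These subgroups are preserved by $\eta$ and normalised by $\Q_{\{1,2\}}$. The relation describing $[x_{21}(a),x_{rs}(b)]$ may therefore be checked on matrices.

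There remains $[x_{2p}(a),x_{p1}(b)]=x_{21}(ab)$, for $p\geq3$. We must show that
\begin{equation}\label{key}
[u,v]=z_{12}(-ab),\qquad\text{where } u=x_{2p}(a)x_{1p}(-a),\quad v=x_{p1}(-b)x_{p2}(-b).
\end{equation}
Let $\kappa$ be the automorphism of $\Q$ given by the transposition $(0\;1)$ of $\{0,\dots,n\}$, and put $L=\kappa(\Row_2)$. The map $\rho$ is injective on $L$. This group is generated by the pushes $P_k(w)$ with $w\in N_{12}$ and $k\in\{0,3,\dots,n\}$. So it contains $u$, and by \eqref{enlarge} it contains $z_{12}(-ab)$.

We have $v=P_1(w')P_2(w')$ for some $w'\in N_{0p}$. Conjugation by $w'$ is trivial in $\Gamma$, so \eqref{enlarge} gives $v=Z_{\{0,3,\dots,n\}}(w')^{-1}$. By \eqref{twist}, this lies in $\kappa(\Q_{\{1,3,\dots,n\}})$, which normalises $L$. Thus both sides of \eqref{key} lie in $L$. Their matrices agree, so they are equal.

We now have a homomorphism $\eta:\SI\to\Q$, whose composite with $\Gamma_2(G)\to\SI$ is $\tau$.

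\emph{Step 2: $\eta$ factors through $\Q$.} By Lemma~\ref{Q}, we must show that $H=\eta(Z(N_{\hat0}))$ is abelian. Put $K=\{2,\dots,n\}$. The group $N_{\hat0}$ is generated by $N_K$ and $N_{12}$. We show that $N_K$ has abelian image in $H$, and that $N_{12}$ has central image.

The matrix $T$ preserves $f_1R$ and acts trivially on $V/f_1R$. Hence $\eta(s)\in s\Row_1$ for each generator $s$ of $\SI_K$, and so for every $s\in\SI_K$. Take $s=Z(w)=Z_K(w)$, with $w\in[N_K,N_K]$. This is trivial in $\Q$, so $\eta(s)\in\Row_1$. Its matrix is trivial, so $\eta(s)=1$. Thus $N_K$ has abelian image.

Now let $w\in N_{12}$, with $\partial w=(f_2-f_1)a$. Using $\tau$, we have $\eta(Z_{\{1,2\}}(w))=x_{21}(-a)$. For $p\geq3$, we have $\eta(P_p(w))=x_{2p}(a)$. By \eqref{enlarge}, it follows that $\eta(Z(w))\in\Row_2$.

We claim that $H$ normalises $\Row_2$. By \eqref{twist}, the group $Z(N_{\hat0})$ lies in the subgroup generated by the elements
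\[ \alpha_{21}(g),\qquad\alpha_{12}(g),\qquad\alpha_{1p}(g)\alpha_{2p}(g),\qquad\alpha_{pj}(g)\qquad(p\geq3). \]
The images under $\eta$ of the first three are
\[ h_2(g),\qquad h_1(g)h_2(g)\alpha_{12}(g)^{-1},\qquad h_1(g)h_2(g)x_{p1}(g-1), \]
and the image of the last lies in $h_p(g)\Col_p$. None of these involves a generator $x_{j2}(b)$, which proves the claim. A commutator of $\eta(Z(w))$ with a member of $H$ therefore lies in $\Row_2$. Its matrix is trivial, since $\rho(H)$ is abelian. So $N_{12}$ has central image, and $H$ is abelian.

Finally, $\eta^2$ fixes $x_{21}(a)$, because $\eta(z_{12}(-a))=x_{21}(a)$. It fixes the other generators because $\eta$ preserves the triangular subgroups with $1\prec2$, and $T^2=1$.
\end{proof}

\textbf{Changing a sign.} Let $\sigma$ be the involution of $\SI$ that negates the arguments of all $x_{1j}(a)$ and $x_{j1}(a)$, and fixes the other generators. It covers conjugation by $\mathrm{diag}(-1,1,\dots,1)$.

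\begin{lemma}\label{sigma}
The involution $\sigma$ descends to $\Q$.
\end{lemma}

\begin{proof}
Let $r\in\SI_J$ be one of the relators of Lemma~\ref{Q}, so $|J|\leq3$. If $1\notin J$, then $\sigma(r)=r$. Suppose $1\in J$. Permutations of $\{2,\dots,n\}$ commute with $\sigma$ and permute the relators. Since $n\geq4$, we may therefore assume $2\notin J$.

The matrix $T$ preserves the span of the $f_j$ with $j\neq2$, and agrees there with $\mathrm{diag}(-1,1,\dots,1)$. So $\eta(s)\in\sigma(s)\Col_2$ in $\Q$ for each generator $s$ of $\SI_J$, and hence for every $s\in\SI_J$. As $\eta(r)=1$, the image of $\sigma(r)$ in $\Q$ lies in $\Col_2$. Its matrix is trivial, so it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{action}]
Put $\epsilon_{12}=\eta\sigma$. Since $T\cdot\mathrm{diag}(-1,1,\dots,1)=E_{12}(-1)$, this automorphism has the stated effect on generators. It maps $\Q_{\{1,2\}}$ onto itself, as both involutions do. Permuting $\{1,\dots,n\}$ gives all the $\epsilon_{ij}$. Up to relabelling, the defining relations of $\St_n(\Z)$ ask that
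\begin{equation}\label{rels}
[\epsilon_{12},\epsilon_{34}]=1,\qquad[\epsilon_{12},\epsilon_{13}]=1,\qquad[\epsilon_{13},\epsilon_{23}]=1,\qquad\epsilon_{23}\epsilon_{12}=\epsilon_{13}\epsilon_{12}\epsilon_{23}.
\end{equation}
Each relation holds after applying $\rho$. If $i\prec j$, then $\epsilon_{ij}$ preserves the triangular subgroup of $\prec$. So a relation holds on any triangular subgroup whose ordering has $i\prec j$ for all the $\epsilon_{ij}$ involved. This leaves only the generators $x_{ji}(a)$ for which $\epsilon_{ij}$ occurs in the relation.

The first relation holds on $x_{21}(a)$, since $\epsilon_{12}$ preserves $\Q_{\{1,2\}}$ and $\epsilon_{34}$ fixes it pointwise. The same argument applies to $x_{43}(a)$.

For the others, let $i,j,p$ be distinct. The automorphisms $\epsilon_{ij}$, $\epsilon_{pi}$ and $\epsilon_{pj}$ preserve $\Q_{\{i,j\}}\Row_p$ and its normal subgroup $\Row_p$, and the last two act trivially on the quotient. Consider a relator in these three letters which becomes trivial when the last two are deleted. It multiplies each member of $\Q_{\{i,j\}}$ by a member of $\Row_p$ without changing its matrix, so it fixes $\Q_{\{i,j\}}$ pointwise. The same holds for $\epsilon_{ij}$, $\epsilon_{ip}$, $\epsilon_{jp}$ and $\Col_p$. This proves the second and third relations in \eqref{rels}, and proves the fourth on $x_{21}(a)$ and $x_{32}(a)$.

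It remains to check the fourth relation on $x_{31}(a)$. Write $Y(v)=Z_{\{1,2,3\}}(w)$, where $\partial w=v$. This is an additive function of $v$ with values in $\Q$. For $\{i,j,k\}=\{1,2,3\}$, formula \eqref{enlarge} gives
\[ Y\big((f_j-f_i)a\big)=z_{ij}(a)\,x_{jk}(a)\,x_{ik}(-a)=\epsilon_{ij}\big(x_{ji}(a)x_{jk}(a)\big)=\epsilon_{ij}\epsilon_{ik}\big(x_{ji}(a)\big). \]
Therefore
\[ \epsilon_{23}\epsilon_{12}\big(x_{31}(a)\big)=\epsilon_{23}\big(x_{32}(a)x_{31}(a)\big)=Y\big((f_3-f_2)a\big). \]
Since $\epsilon_{12}$ and $\epsilon_{13}$ commute, we also have
\[ \epsilon_{13}\epsilon_{12}\epsilon_{23}\big(x_{31}(a)\big)=\epsilon_{13}\epsilon_{12}\big(x_{31}(a)x_{21}(-a)\big)=Y\big((f_3-f_1)a\big)\,Y\big((f_1-f_2)a\big). \]
These agree, by the additivity of $Y$.
\end{proof}

\section{The Burau representation of the loop braid group}

Let $G$ be cyclic with generator $t$, and put $m=n+1\geq5$. The elements $\mu$, $\chi_1$ and $\chi_2$ of Section 1 make sense for any such $G$. Let $\A^*$ be generated by $\A$ and the permutations of the factors, and extend $\Bur$ to $\A^*$ by permutation matrices. Reducing modulo $I$ shows that $\ker\Bur\leq\A$. When $G=\Z$, we have $\A^*=\LB_m$, and $\Bur$ is its Burau representation.

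\begin{lemma}\label{two}
The quotient of $\ker\Bur$ by the normal closure of $\chi_1$ and $\chi_2$ in $\A^*$ is isomorphic to $\T/\D$. The conjugates of $\chi_1$ generate a subgroup whose image in $\Gamma$ is $\D$.
\end{lemma}

\begin{proof}
Let $J\supseteq\{0,1,2\}$. Let $X$ be the subgroup of $N_J$ generated by the orbit of $\mu$ under the analogue of $\A^*$ for $W_J$. This is a normal subgroup of $N_J$, and we claim that $X=[N_J,N_J]$. The automorphism $\alpha_{10}(t^k)$ fixes $N_{02}$ pointwise, and the images of $t_0^{-1}t_1$ under these automorphisms generate $N_{01}$. The same holds with $1$ and $2$ exchanged, so $N_{01}$ and $N_{02}$ commute modulo $X$. By symmetry, so do $N_{ij}$ and $N_{ik}$ for all distinct $i,j,k\in J$. As $N_{ij}$ lies in the group generated by $N_{ik}$ and $N_{jk}$, it is itself abelian modulo $X$. The $N_{0j}$ generate $N_J$, which proves the claim.

It follows that the conjugates of $\chi_2$ generate $\Inn[N,N]$. Using ${}^\phi P_i(w)=P_i(\phi(w))$, it also follows that the normal closure of $\chi_1$ contains every $P_i(w)$ with $w\in[N_{\hat\imath},N_{\hat\imath}]$. So its image in $\Gamma$ is $\D$.

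The map $\ker\Bur\to\T$ is onto, since a representative with $w_0=1$ fixes $e_0$. Conjugation by $w\in N$ sends $e_i$ to $e_i+\partial w$, so the kernel of this map is $\Inn[N,N]$. The lemma follows.
\end{proof}

\textbf{Results from $K$-theory.} If $\Lambda$ is a commutative Noetherian ring of dimension $d$, then $K_2(n,\Lambda)\to K_2(\Lambda)$ is an isomorphism for $n\geq d+3$ \cite{vdK,ST}. For abelian $G$, the group $K_2(n,\Z G)\cap\M_n$ is generated by the Steinberg symbols $\{u,v\}$ with $u,v\in\pm G$, by the proof of \cite[Theorem 9.11]{Milnor}. Hence
\[ \Wh_2(n,\Z)=\Wh_2(\Z)\quad(n\geq5),\qquad\Wh_2(n,\Z/p)=\Wh_2(\Z/p)\quad(n\geq4). \]

\begin{proof}[Proof of Theorem~\ref{thmA}]
By the fundamental theorem of algebraic $K$-theory \cite[Chapter V]{Weibel}, the group $K_2(\Z[t^{\pm1}])\cong K_2(\Z)\oplus K_1(\Z)$ is generated by $\{-1,-1\}$ and $\{t,-1\}$. So $\Wh_2(\Z)$ is trivial. For $n\geq5$, Theorem~\ref{thmB} now gives $\T=\D$, and Lemma~\ref{two} completes the proof.
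\end{proof}

\begin{proof}[Proof of Corollary~\ref{pres}]
Take $G=\Z$. We have just seen that $\rho$ is injective on $\Q$. By Suslin's theorem \cite{Suslin}, $E_n(\Z[t^{\pm1}])=\mathrm{SL}_n(\Z[t^{\pm1}])$ for $n\geq3$. So Corollary~\ref{image} gives $\Q\cong\GL_n(\Z[t^{\pm1}],t-1)$. Put $\alpha_{ij}=\alpha_{ij}(t)$. By Lemma~\ref{FR}, relations (1) and (2) present $\Gamma$. By \eqref{push}, relation (3) says that $P_i(t_k^{-1}t_j)$ and $P_i(t_k^{-1}t_l)$ commute. These relations kill exactly $\D$, by Lemma~\ref{two}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{roots}]
Let $\zeta$ be a primitive $p$th root of unity, and take $G=\Z/p$. By Lemma~\ref{FR}, the quotient of $\LB_m$ by the normal closure of $\chi_3$ is the group $\A^*$ for $G$. The Burau representation at $\zeta$ factors through this quotient. A member of its kernel lies in $\A$, as we see by reducing modulo $1-\zeta$. Since $\Z G\to\Z[\zeta]$ is injective on $I$, its kernel in $\A^*$ is $\ker\Bur$. The first assertion now follows from Lemma~\ref{two} and Theorem~\ref{thmB}.

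Dunwoody \cite{Dunwoody} proved that $\Wh_2(\Z/p)$ is trivial for $p=2,3$. Let $p=11$. The Mayer--Vietoris sequence \cite[Theorem 6.4]{Milnor} and the vanishing of $K_2(\mathbb F_{11})$ show that $K_2(\Z G)$ maps onto the finite group $K_2(\Z[\zeta])$. The symbols $\{u,v\}$ with $u,v\in\pm G$ have order dividing $22$. So it suffices to find an element of order $5$ in $K_2(\Z[\zeta])$.

Let $F$ be the maximal real subfield of $\mathbb Q(\zeta)$. The product formula in terms of generalised Bernoulli numbers gives $\zeta_F(-1)=-20/33$, and $w_2(F)=264$. The odd part of the Birch--Tate formula
\[ |K_2(\mathcal O_F)|=w_2(F)\,|\zeta_F(-1)| \]
holds for real abelian fields \cite{MW}, and here the right-hand side is $160$. So $K_2(\mathcal O_F)$ has an element of order $5$. It survives in $K_2(\Z[\zeta])$, since composing with the transfer is multiplication by $2$.
\end{proof}

We finish by showing that both kinds of generator in Theorem~\ref{thmA} are needed.

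\begin{prop}\label{both}
Neither of $\chi_1$ and $\chi_2$ lies in the normal closure of the other in $\LB_m$.
\end{prop}

\begin{proof}
The normal closure of $\chi_2$ consists of inner automorphisms, and $\chi_1$ is not inner. For the converse, killing every $t_i$ other than $t_1$ and $t_2$ defines a homomorphism $\A\to\mathrm{Aut}(F_2)$. It kills each $P_i(w)$ with $w\in[N_{\hat\imath},N_{\hat\imath}]$. Indeed, either $t_i$ is killed, or $w$ maps to the commutator subgroup of a cyclic group. So it kills every conjugate of $\chi_1$. It sends $\chi_2$ to conjugation by $[t_1,t_2]$, which is non-trivial.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Bardakov} V.~G. Bardakov, \emph{Extending representations of braid groups to the automorphism groups of free groups}, J. Knot Theory Ramifications 14 (2005).

\bibitem{BLR} A.~Bartels, W.~L\"uck and H.~Reich, \emph{The $K$-theoretic Farrell--Jones conjecture for hyperbolic groups}, Invent. Math. 172 (2008).

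\bibitem{Bigelow} S.~Bigelow, \emph{The Burau representation is not faithful for $n=5$}, Geom. Topol. 3 (1999).

\bibitem{BF} C.~Bregman and N.~J. Fullarton, \emph{Hyperelliptic graphs and the period mapping on outer space}, J. Topol. 11 (2018); arXiv:1609.03597.

\bibitem{BMP} T.~Brendle, D.~Margalit and A.~Putman, \emph{Generators for the hyperelliptic Torelli group and the kernel of the Burau representation at $t=-1$}, Invent. Math. 200 (2015).

\bibitem{Collins} D.~J. Collins, \emph{Palindromic automorphisms of free groups}, in Combinatorial and Geometric Group Theory, London Math. Soc. Lecture Note Ser. 204, 1995.

\bibitem{Damiani} C.~Damiani, \emph{A journey through loop braid groups}, Expo. Math. 35 (2017).

\bibitem{Dunwoody} M.~J. Dunwoody, \emph{$K_2(\Z\pi)$ for $\pi$ a group of order two or three}, J. London Math. Soc. (2) 11 (1975).

\bibitem{FR} D.~I. Fouxe-Rabinovitch, \emph{\"Uber die Automorphismengruppen der freien Produkte I}, Mat. Sbornik 8 (1940).

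\bibitem{Fullarton} N.~J. Fullarton, \emph{A generating set for the palindromic Torelli group}, Algebr. Geom. Topol. 15 (2015); arXiv:1406.5460.

\bibitem{Gilbert} N.~D. Gilbert, \emph{Presentations of the automorphism group of a free product}, Proc. London Math. Soc. (3) 54 (1987).

\bibitem{Griffin} J.~Griffin, \emph{Diagonal complexes and the integral homology of the automorphism group of a free product}, Proc. London Math. Soc. (3) 106 (2013); arXiv:1011.6038.

\bibitem{HW} A.~Hatcher and J.~Wagoner, \emph{Pseudo-isotopies of compact manifolds}, Ast\'erisque 6 (1973).

\bibitem{vdK} W.~van der Kallen, \emph{Injective stability for $K_2$}, in Algebraic $K$-Theory, Lecture Notes in Math. 551, Springer, 1976.

\bibitem{Loday} J.-L. Loday, \emph{$K$-th\'eorie alg\'ebrique et repr\'esentations de groupes}, Ann. Sci. \'Ecole Norm. Sup. (4) 9 (1976).

\bibitem{MW} B.~Mazur and A.~Wiles, \emph{Class fields of abelian extensions of $\mathbb Q$}, Invent. Math. 76 (1984).

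\bibitem{McCool} J.~McCool, \emph{On basis-conjugating automorphisms of free groups}, Canad. J. Math. 38 (1986).

\bibitem{MM} D.~McCullough and A.~Miller, \emph{Symmetric automorphisms of free products}, Mem. Amer. Math. Soc. 122 (1996).

\bibitem{Milnor} J.~Milnor, \emph{Introduction to Algebraic $K$-Theory}, Ann. of Math. Studies 72, Princeton, 1971.

\bibitem{PalmerSoulie} M.~Palmer and A.~Souli\'e, \emph{The Burau representations of loop braid groups}, arXiv:2109.11468.

\bibitem{Suslin} A.~A. Suslin, \emph{On the structure of the special linear group over polynomial rings}, Math. USSR Izv. 11 (1977).

\bibitem{ST} A.~A. Suslin and M.~S. Tulenbaev, \emph{Stabilization theorem for the Milnor $K_2$-functor}, Zap. Nauchn. Sem. LOMI 64 (1976).

\bibitem{Vershinin} V.~V. Vershinin, \emph{On homology of virtual braids and Burau representation}, J. Knot Theory Ramifications 10 (2001).

\bibitem{Voronetsky} E.~Voronetsky, \emph{Explicit presentation of relative Steinberg groups}, arXiv:2104.09602.

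\bibitem{Weibel} C.~A. Weibel, \emph{The $K$-book}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
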